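# Splitting of the cohomology of the Lie algebra of vector fields on the complex line, with an application to quadratic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cohomology of $W_1$, the Lie algebra of vector fields on the complex line, with values in tensor fields in several variables splits as a sum over the diagonal strata. Each summand is built from a configuration space and finite dimensional local groups. We compute the cohomology completely when all weights are at most $2$. For the quadratic differentials $Q$ this determines the $\mathfrak S_n$ module $H^q(W_1;Q^{\otimes n})$ for all $n$ and $q$, and in particular all the groups $H^q(W_1;\bigwedge^pQ)$.

## Introduction.

The Lie algebra $W_1$ of holomorphic vector fields on $\mathbb C$ acts diagonally on the tensor fields on $\mathbb C^n$. The continuous cohomology of this action is the local ingredient of the Gel'fand–Fuks cohomology of open Riemann surfaces [Ka1]. Kawazumi [Ka3] proved that it vanishes in degrees $q<p$ on the alternating quadratic differentials in $p$ variables. Here we compute it in every degree, and we remove the alternating hypothesis.

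We use the following notation. Put $e_k=z^{k+1}d/dz$, and let $L_0\subset W_1$ consist of the fields vanishing at $0$.

1. $1_\nu$ is the $L_0$ module $(T_0^*\mathbb C)^{\otimes\nu}$.
2. $T_\nu$ and $T^\times_\nu$ are the spaces of holomorphic tensors $f(z)dz^\nu$ on $\mathbb C$ and on $\mathbb C-\{0\}$. In $T^\lambda_\nu$ a pole of order $\le\lambda$ is allowed at $0$. We put $Q=T_2$ and $Q^1=T^1_2$.

Tensor products of these spaces are completed. The problem posed in [Ka3] is to compute
$$H^*\Big(W_1;\bigotimes_iT_{\nu_i}\Big)\quad\text{and}\quad H^*\Big(L_0;1_{\nu_0}\otimes\bigotimes_iT^{\lambda_i}_{\nu_i}\Big).$$

For $W_1$, one factor was treated by Goncharova [Go] and two by Feigin and Fuks [FF]. For more factors, [Ka3] gives an exact sequence, the answer when all $\nu_i=0$, and the vanishing theorem above. The diagonal $p=q$ and its relation to the Morita–Mumford classes are studied in [Ka2]. On the dual side, $H^*(W_1;S^nW_1^*)$ is known by [GFF], [D] and [Kh], and finiteness theorems are proved in [FKK]. Dotsenko, Mashurov and Sartayev [DMS], building on Molev [Mo], recently determined the invariant operations $W_1^{\otimes n}\to W_1$.

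Our results are the following.

1. For all weights $\nu_i$ and all $\lambda_i\ge0$, both groups split into explicit topological factors and finite dimensional local groups (Theorem 2.1).
2. The $\mathfrak S_n$ module $H^q(W_1;Q^{\otimes n})$ is determined for all $n$ and $q$ (Theorems 4.1 and 5.1). For $n\ge2$,
$$H^q(W_1;Q^{\otimes n})=0\iff q<n-\lfloor n/5\rfloor .$$
3. The dimensions of $H^q(W_1;\bigwedge^pQ)$ and $H^q(L_0;\bigwedge^pQ^1)$ are given for all $p$ and $q$ by an infinite product (Theorem 5.2).
4. $H^*(W_1;\bigotimes T_{\nu_i})$ is determined whenever all $\nu_i\le2$ (Theorem 5.3).

When some $\nu_i\ge3$, we reduce the problem to finite dimensional complexes but do not obtain a closed formula.

**Contents.**
§1. Preliminaries.
§2. Splitting theorem.
§3. Cohomology of $L_1$ in low orders.
§4. Tensor powers of the coadjoint module.
§5. Applications.

## 1. Preliminaries.

Let $I$ be a non-empty finite set, with integers $\nu_i$ for $i\in I$. We treat two cases together.

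- **(W)** $\mathfrak g_I=W_1$, $X_I=\mathbb C^I$, and $T_I=\bigotimes T_{\nu_i}$. Here we put $\lambda_i=0$.
- **(L)** $I$ has a marked element $0$, $\mathfrak g_I=L_0$, $X_I=\{z\in\mathbb C^I;\,z_0=0\}$, and $T_I=1_{\nu_0}\otimes\bigotimes_{i\ne0}T^{\lambda_i}_{\nu_i}$ with all $\lambda_i\ge0$.

A non-empty subset $J\subset I$ has type (L) if it contains the marked element, and type (W) otherwise.

The module $T_I$ is the space of sections of a line bundle on $X_I$. Let $\mathcal C_I$ be the complex of sheaves of continuous $\mathfrak g_I$ cochains with values in this bundle. It is a module over the corresponding complex $\mathcal R_I$ for the trivial bundle. Since $\lambda_i\ge0$, each partition $\pi$ of $I$ gives a cup product $\boxtimes_{J\in\pi}\mathcal C_J\to\mathcal C_I$ on $X_I=\prod X_J$.

The complex $\mathcal R_I$ has the global cocycles
$$\omega_{ij}(\xi)=\frac{\xi(z_i)-\xi(z_j)}{z_i-z_j},\qquad v_c(\xi,\eta)=\sum_ic_i\int_0^{z_i}(\xi'\eta''-\xi''\eta')\,dz\quad\Big(\sum c_i=0\Big).$$
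Let $E_\pi$ be the space of vectors $c$ with sum zero that are constant on each block of $\pi$. Let $S_\pi$ be the symmetric algebra on $E_\pi$, with $E_\pi$ in degree $2$. It acts on $\mathcal C_I$ through $c\mapsto v_c$.

Let $P_\pi\subset X_I$ be the stratum on which $z_i=z_j$ exactly when $i$ and $j$ lie in the same block. It is homotopy equivalent to the space of configurations of $|\pi|$ labelled points in $\mathbb C$.

**Lemma 1.1** (Kawazumi).

1. *$\mathbb H^*(X_I;\mathcal C_I)=H^*(\mathfrak g_I;T_I)$.*
2. *Let $r=\dim X_I$, and form $T_I^-$ from $T_I$ by replacing each $T^\lambda_\nu$ with $T^\times_\nu/T^\lambda_\nu$. Then $\mathbb H^q_{\{0\}}(X_I;\mathcal C_I)=H^{q-r}(\mathfrak g_I;T^-_I)\otimes\operatorname{sgn}$, where $\operatorname{sgn}$ records the action of permutations.*
3. *In case (L), for $x\in P_\pi$, the cup product gives an isomorphism*
$$S_\pi\otimes\bigotimes_{J\in\pi}H^*(\mathfrak g_J;T_J)\cong\mathcal H^*(\mathcal C_I)_x .$$

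For (1) and (2) see [Ka3], Example 1.7 and Propositions 1.9 and 4.1. Part (3) is the addition theorem [Ka1, Theorem 5.3], as stated in [Ka3, Lemma 2.7]. The polynomial generators used there differ from ours by cocycles in the variables of the marked block. This changes the map only by a unitriangular automorphism.

**Lemma 1.2.** *In case (W), mark any element $0\in I$. Let $\mathcal C'$ be the resulting complex of type (L) on $X'=\{z_0=0\}$, and put $p(z)=(z_i-z_0)_i$. Then there is a quasi-isomorphism $p^{-1}\mathcal C'\to\mathcal C_I$, right inverse to restriction along $X'$. Consequently Lemma 1.1(3) also holds in case (W).*

*Proof.* Put $\xi^a(z)=\xi(z+a)-\xi(a)$. The map $\xi\mapsto(\xi(a),\xi^a)$ is an isomorphism $W_1\cong\mathbb C\oplus L_0$, holomorphic in $a$, and
$$[\xi,\eta]^a=[\xi^a,\eta^a]+\xi(a)\partial_a\eta^a-\eta(a)\partial_a\xi^a .$$
In the coordinates $(a,y)=(z_0,p(z))$, the field $\xi$ acts as $\xi(a)\partial_a$ plus the action of $\xi^a$ in $y$. So $\mathcal C_I$ is the holomorphic de Rham complex in $a$ with coefficients in $\mathcal C'$, and the Poincaré lemma gives the first assertion.

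For the second, translate $x$ into $X'$. Restriction along $X'$ respects cup products and is a quasi-isomorphism, both for $I$ and for the block containing $0$. ∎

Let $\Delta_I\subset X_I$ be the locus where all coordinates agree. We define the *local group*
$$\mathcal L^q(I)=\mathbb H^q_{\Delta_I}(X_I;\mathcal C_I).$$
By Lemma 1.2, the local cohomology sheaves of $\mathcal C_I$ along $\Delta_I$ are constant, with fibre $\mathcal L^*(I)$. Write $I=\{0,\dots,m\}$. In both cases Lemma 1.1(2) gives
$$\mathcal L^q(I)=H^{q-m}\Big(L_0;1_{\nu_0}\otimes\bigotimes_{i=1}^mT^\times_{\nu_i}/T^{\lambda_i}_{\nu_i}\Big)\otimes\operatorname{sgn}.\tag{1.3}$$
In case (W) we also have $\mathcal L^q(I)=\mathbb H^{q+2}_{\{0\}}(X_I;\mathcal C_I)$, because $\Delta_I\cong\mathbb C$. Permutations act trivially on $\Delta_I$, so this identification is equivariant. With $n=|I|$ it reads
$$\mathcal L^q(I)=H^{q+2-n}\Big(W_1;\bigotimes_{i\in I}T^\times_{\nu_i}/T_{\nu_i}\Big)\otimes\operatorname{sgn}.\tag{1.4}$$
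By averaging over rotations, both groups are computed by the $e_0$ invariant cochains (cf. [Ka3, Lemma 2.1]). The weights are bounded above and have finite multiplicities, so these cochains form finite dimensional complexes.

We now describe these complexes. Let $V_\mu$ be the continuous dual of $\mathbb C[[z]]dz^\mu$. Its basis $u^{(k)}$, $k\ge0$, consists of the derivatives at $0$ of a variable density $u$. The residue identifies the finite principal parts in $T^\times_\nu/T_\nu$ with $V_{1-\nu}$.

Let $L_1=z^2\mathbb C[[z]]d/dz$ and $\mu=(\mu_1,\dots,\mu_m)$. The complex $C^*(L_1;\bigotimes V_{\mu_i})$ consists of the polynomials, multilinear in $u_1,\dots,u_m$, in even variables $u_i^{(k)}$ and odd variables $\xi^{(k)}$, $k\ge2$. Its differential is obtained by differentiating
$$\delta u_i=-\xi u_i'-\mu_i\xi'u_i,\qquad\delta\xi=-\xi\xi'$$
and then putting $\xi=\xi'=0$.

Give $u_i^{(k)}$ *order* $k$ and $\xi^{(k)}$ order $k-1$. We write $h^q(\mu;d)$ for the cohomology in order $d$. Since $L_0=\mathbb Ce_0\ltimes L_1$, in case (W) formula (1.3) becomes
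$$\mathcal L^q(I)\cong h^{q-m}(\mu;d)\oplus h^{q-m-1}(\mu;d),\qquad\mu_i=1-\nu_i,\quad d=\sum_{i=0}^m\nu_i-m.\tag{1.5}$$

## 2. Splitting theorem.

The filtration by diagonals is classical in Gel'fand–Fuks theory, and its smallest stratum gives the fundamental exact sequence of [Ka3]. We show that all of its connecting maps vanish.

**Theorem 2.1.** *In both cases (W) and (L) there is an isomorphism of graded vector spaces*
$$H^*(\mathfrak g_I;T_I)\cong\bigoplus_\pi H^*(P_\pi)\otimes S_\pi\otimes\bigotimes_{J\in\pi}\mathcal L^*(J),$$
*where $\pi$ runs over the partitions of $I$. It can be chosen equivariant for the permutations of $I$ that preserve the data, with the Koszul sign rule on the right.*

*Proof.* We use induction on $|I|$. For proper subsets $J$, the groups $H^*(\mathfrak g_J;T_J)$ are then finite dimensional in each degree. By Lemmas 1.1(3) and 1.2, the cohomology sheaves of $\mathcal C_J$ are constant on strata, and hence constructible.

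Let $Z_\pi=\prod_{J\in\pi}\Delta_J$. Let $U_\pi$ be the open set on which coordinates from different blocks are distinct. Then $P_\pi=Z_\pi\cap U_\pi$.

First, the cup product
$$S_\pi\otimes\boxtimes_{J\in\pi}\mathcal C_J\to\mathcal C_I$$
is a quasi-isomorphism on $U_\pi$. Indeed, a point of $U_\pi$ lies on a stratum $P_\rho$ with $\rho$ finer than $\pi$, and $E_\rho=E_\pi\oplus\bigoplus_JE_{\rho|J}$. So Lemma 1.1(3) identifies the stalks of the two sides.

Now take local cohomology along $P_\pi$ and apply the Künneth formula for constructible complexes ([KS], §3.4). The local cohomology sheaves of $\mathcal C_I$ along $P_\pi$ are constant, and they are trivialized by the global classes in $S_\pi\otimes\bigotimes\mathcal L^*(J)$. By the Leray–Hirsch argument, the cup product
$$H^*(P_\pi)\otimes S_\pi\otimes\bigotimes_{J\in\pi}\mathcal L^*(J)\longrightarrow\mathbb H^*_{P_\pi}(U_\pi;\mathcal C_I)\tag{2.2}$$
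is an isomorphism. It involves no choices, so it is equivariant.

Next we show that the restriction
$$\mathbb H^*_{Z_\pi}(X_I;\mathcal C_I)\to\mathbb H^*_{P_\pi}(U_\pi;\mathcal C_I)\tag{2.3}$$
is surjective. The classes from $S_\pi\otimes\bigotimes\mathcal L^*(J)$ lie in the image by construction. The ring $H^*(P_\pi)$ is generated by the classes of $d\log(z_i-z_j)$ with $i$ and $j$ in different blocks [A].

Evaluating forms on the fields $\sum\xi(z_i)\partial/\partial z_i$ maps the holomorphic de Rham complex to $\mathcal R_I$. This map sends $d\log(z_i-z_j)$ to $\omega_{ij}$. Thus each generator acts on the target of (2.3) as multiplication by $\omega_{ij}$. But $\omega_{ij}$ is a holomorphic cocycle on all of $X_I$, so it preserves the image of (2.3). Surjectivity now follows from (2.2).

Finally put $Y_k=\bigcup_{|\pi|\le k}Z_\pi$. In the long exact sequence
$$\cdots\to\mathbb H^q_{Y_{k-1}}(X_I;\mathcal C_I)\to\mathbb H^q_{Y_k}(X_I;\mathcal C_I)\to\bigoplus_{|\pi|=k}\mathbb H^q_{P_\pi}(U_\pi;\mathcal C_I)\to\cdots$$
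the last map is onto, by (2.3). So we obtain equivariant short exact sequences, which split because the group is finite. Since $Y_{|I|}=X_I$, the theorem follows from Lemma 1.1(1). ∎

Write $\ell_J(t)$ for the Poincaré polynomial of $\mathcal L^*(J)$. The Poincaré series of $H^*(\mathfrak g_I;T_I)$ is therefore
$$\sum_\pi\ \prod_{j=1}^{|\pi|-1}\frac{1+jt}{1-t^2}\ \prod_{J\in\pi}\ell_J(t).\tag{2.4}$$

*Remark 2.5.* The hypothesis $\lambda_i\ge0$ is necessary. We have $H^0(L_0;T_0^{-1})=0$, whereas the partition into singletons would contribute a class of degree $0$.

## 3. Cohomology of $L_1$ in low orders.

In this section the weights $\mu_i$ are arbitrary complex numbers. Statements about $\mathfrak S_m$ refer to the case where they are all equal.

Let $[\alpha]$ be the irreducible module of a partition $\alpha$. Let $\mathrm{Co}^d_m$ be the degree $d$ part of the coinvariant algebra of $\mathfrak S_m$. Its dimension is $\operatorname{inv}(m,d)$, the number of permutations with $d$ inversions. It contains $[\alpha]$ with multiplicity $f_\alpha(d)$, the number of standard tableaux of shape $\alpha$ and major index $d$.

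As a graded module, $\bigotimes V_{\mu_i}$ is the polynomial ring in $m$ variables. Hence
$$\sum_{q,d}(-1)^q\,h^q(\mu;d)\,t^d=\prod_{k>m}(1-t^k)\sum_d\mathrm{Co}^d_m\,t^d.\tag{3.1}$$

We bound the individual groups by Bott's theorem, in the manner of [W]. For a vector space $E$, let $K_r$ be the truncated Koszul complex
$${\textstyle\bigwedge^r}E\otimes S(E)\to\cdots\to E\otimes S(E)\to S(E),$$
placed in degrees $1-r,\dots,1$. We need two graded symmetric algebras over $S(E)$:
$$D=\operatorname{Sym}\Big(\bigoplus_{o\ge1}K_1\Big),\qquad\widetilde D=\operatorname{Sym}\Big(\bigoplus_{o\ge1}K_{o+1}\Big).$$
In each, the $o$-th summand has order $o$.

Their parts $D_{d,m}$ and $\widetilde D_{d,m}$ of order $d$ and polynomial degree $m$ in $E$ are complexes of polynomial functors. By Schur–Weyl duality, the cohomology of their multilinear parts can be read off from the case where $\dim E$ is large.

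Let $\Omega$ be the cotangent bundle of $\mathbb P=\operatorname{Proj}S(E)$. On $\mathbb P$, the complex $K_r$ is quasi-isomorphic to $\bigwedge^r\Omega$ placed in degree $1-r$. The terms of $D_{d,m}$ and $\widetilde D_{d,m}$ are the sections of sums of line bundles $\mathcal O(a)$ with $a\ge m-2d$. These have no higher cohomology when $\dim E$ is large. Therefore
$$\begin{aligned}H^p(D_{d,m})&=H^p\Big(\mathbb P;\operatorname{Sym}\Big(\bigoplus_o\Omega\Big)_d(m)\Big),\\ H^p(\widetilde D_{d,m})&=H^{p+d}\Big(\mathbb P;\operatorname{Sym}\Big(\bigoplus_o{\textstyle\bigwedge^{o+1}}\Omega\Big)_d(m)\Big),\end{aligned}\tag{3.2}$$
where in the second line the $o$-th summand has the parity of $o$.

Bott's theorem ([W], Corollary 4.1.9) says the following for $\dim E$ large. The group $H^q(\mathbb P;S_\beta\Omega(m))$ vanishes unless
$$\beta_q>m-|\beta|+q\ge\beta_{q+1}\qquad(\beta_0=\infty).\tag{3.3}$$
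In that case it equals $S_\alpha E$, with $\alpha=(\beta_1-1,\dots,\beta_q-1,\,m-|\beta|+q,\,\beta_{q+1},\dots)$.

**Lemma 3.4.** *Suppose all $\mu_i\ne0$.*

1. *$h^q(\mu;d)=0$ if $q\ge2$ and $d\le m+q$.*
2. *$[\alpha]$ occurs in $h^1(\mu;m+1)$ only if $\alpha_2\ge\alpha_3+2\alpha_4+3\alpha_5+\cdots$. If equality holds, it occurs at most once.*

*Proof.* Filter the complex by the number of factors of positive order. The associated graded differential is $u_i^{(k)}\mapsto-\mu_iu_i\,\xi^{(k+1)}$ for $k\ge1$, and it kills the other generators. After rescaling the variables $u_i^{(0)}$, the graded complex is the multilinear part of $D_{d,m}$ for $E=\mathbb C^m$. So $h^q(\mu;d)$ is a subquotient of its cohomology.

By the Cauchy formula, the multiplicity of $S_\beta\Omega$ in the first line of (3.2) is the coefficient of $t^d$ in $s_\beta(t,t^2,\dots)$. This series begins with $t^{\sum i\beta_i}$, with coefficient $1$. For $q\ge2$, condition (3.3) gives
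$$d\ge\sum i\beta_i\ge|\beta|+\beta_q>m+q,$$
which proves (1).

For $q=1$ we have $\beta=(\alpha_1+1,\alpha_3,\alpha_4,\dots)$. Hence $\sum i\beta_i=m+1-\alpha_2+\alpha_3+2\alpha_4+\cdots$, which proves (2). ∎

To control $h^1$ we use the Poisson bracket $\{f,g\}=bf'g-afg'$ of densities of weights $a$ and $b$. It has weight $a+b+1$, and for $a=b=-1$ it is the bracket of vector fields. For $J\subset\{1,\dots,m\}$ put
$$\mu_J=\sum_{j\in J}(\mu_j+1)-1.$$
Substituting $\{u_i,u_j\}$ for one argument maps a group $h^1$ in $m-1$ variables and order $d-1$ into $h^1(\mu;d)$. Let $\bar h^1(\mu;d)$ be the quotient by the sum of all these images.

**Proposition 3.5.** *Suppose $\mu_J\ne0$ for all non-empty $J$. Then $\bar h^1(\mu;d)=0$ for $d\le m$, and $\bar h^1(\mu;m+1)$ is zero or the trivial module $[m]$.*

*Proof.* We use a variant of the derived commuting scheme (cf. [BFPRW]). Take anticommuting variables $t_1,\dots,t_m$ of degree $1$, with ordered products $t_J$. Form the graded Lie algebra
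$$\mathfrak k=L_1\oplus\bigoplus_{J\ne\emptyset}\mathbb C[[z]]dz^{\mu_J}\,t_J,\qquad[ft_J,gt_{J'}]=\{f,g\}\,t_Jt_{J'},$$
where $L_1$ corresponds to $J=\emptyset$.

Its cochain algebra has generators $u_J^{(k)}$ of degree $1-|J|$, with $u_\emptyset=\xi$. Give $u_J^{(k)}$ order $k+|J|-1$. The differential preserves order. Let $\mathcal K$ be the part of order $d\le m+1$ that is multilinear in the indices $1,\dots,m$.

Filtering $\mathcal K$ by the number of factors $u_J^{(k)}$ with $J\neq\emptyset$ gives a spectral sequence with
$$E_1^{-j,q}=\bigoplus_{|\rho|=m-j}h^q\big((\mu_J)_{J\in\rho};\,d-j\big),$$
where $\rho$ runs over the partitions of $\{1,\dots,m\}$. The differential $d_1$ is the substitution of brackets. By Lemma 3.4(1), the rows $q\ge2$ vanish. Hence
$$H^1(\mathcal K)=E_2^{0,1}=\bar h^1(\mu;d).$$

Now filter $\mathcal K$ instead by the number of factors of positive order. The generators of order $0$ are the $u_j=u_{\{j\}}^{(0)}$. Those of order $o\ge1$ are the $u_J^{(o+1-|J|)}$ with $0\le|J|\le o+1$. On the latter, the graded differential is
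$$u_J^{(k)}\mapsto\sum_{j\in J}\pm\mu_ju_j\,u_{J-\{j\}}^{(k+1)},$$
with the Koszul signs. So the graded complex is the multilinear part of $\widetilde D_{d,m}$.

Apply (3.2) with $p=1$. A product of $r$ factors $\bigwedge^{o+1}\Omega$ of total order $d$ has $r\le d$, and its constituents satisfy $|\beta|=d+r$. Condition (3.3) with $q=d+1$ reads
$$\beta_{d+1}>m-r+1\ge\beta_{d+2}.$$
Since $|\beta|\le2d$, we have $\beta_{d+1}\le1$. Hence $r=m+1$, and $\beta$ has exactly $d+1$ rows. This is impossible for $d\le m$.

For $d=m+1$ it forces every factor to have order $1$, so the bundle is $\bigwedge^d(\bigwedge^2\Omega)$. Its only constituent with $d+1$ rows is $\beta=(d,1^d)$, which occurs once ([M], I.5, Example 9). This gives $\alpha=(m)$. ∎

**Theorem 3.6.** *Suppose $\mu_J\ne0$ for all non-empty $J$, and let $d\le m$. Then $h^q(\mu;d)=0$ for $q>0$, and $h^0(\mu;d)\cong\mathrm{Co}^d_m$.*

*Proof.* The hypotheses are preserved when two variables are merged and $d$ is lowered by one. So $h^1=0$ follows from Proposition 3.5 by induction on $m$. The higher groups vanish by Lemma 3.4(1), and (3.1) then gives $h^0$. ∎

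For generic weights compare [FF]. For $\mu_i=-1$ and $d=m-1$, the group $h^0$ is the one computed in [DMS].

## 4. Tensor powers of the coadjoint module.

Put $V=V_{-1}$, and write $h^q(n;d)$ for the groups with $n$ weights equal to $-1$. Then $\mu_J=-1$ for every $J$, so §3 applies.

Let $\Sigma_n$ be the set of partitions $\alpha\ne(n)$ of $n$ with at most three parts and $\alpha_1\equiv\alpha_2\equiv\alpha_3\pmod2$, zero parts included. Put $\varepsilon_\alpha=1$ for $\alpha\in\Sigma_n$, and $\varepsilon_\alpha=0$ otherwise.

**Theorem 4.1.** *For $n\ge1$, the $\mathfrak S_n$ module $H^q(W_1;V^{\otimes n})$ is $A_n$, $A_n\oplus B_n$, $B_n$ for $q=1,2,3$ respectively, and is zero otherwise. Here*
$$B_n\cong[n]\oplus\bigoplus_{\alpha\in\Sigma_n}[\alpha],\qquad A_n\cong\bigoplus_\alpha[\alpha]^{\oplus(f_\alpha(n+1)-f_\alpha(n)+\varepsilon_\alpha)}.$$

The first dimensions are as follows.

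| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\dim A_n$ | 0 | 0 | 0 | 0 | 4 | 25 | 132 |
| $\dim B_n$ | 1 | 1 | 2 | 3 | 7 | 15 | 37 |

The $[n]$-isotypic part of the theorem is the known result of [D] and [Kh]. The proof occupies the rest of this section.

The relative complex $C^*(W_1,e_0;V^{\otimes n})$ consists of the $e_0$ invariant cochains not involving $\xi'$. Separate the terms containing $\xi^{(0)}$. The complex then becomes the cone of the total derivative $\partial$, from order $n$ to order $n+1$ in $C^*(L_1;V^{\otimes n})$.

The map $\partial$ is injective on $0$-cochains. By Theorem 3.6 and Lemma 3.4(1), the relative cohomology is therefore
$$A_n:=h^0(n;n+1)/\partial h^0(n;n)\ \text{ in degree }1,\qquad B_n:=h^1(n;n+1)\ \text{ in degree }2.$$
The Gysin map from relative degree $q$ to relative degree $q+2$ vanishes, which gives the first assertion of the theorem. By (3.1),
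$$A_n-B_n=\mathrm{Co}_n^{n+1}-\mathrm{Co}_n^n-[n]\tag{4.2}$$
in the representation ring. It remains to find $B_n$.

**Lemma 4.3.** *The module $[n]$ occurs exactly once in $B_n$. For $n\ge3$, the module $[n-2,1,1]$ occurs at most once, and it does not occur when $n$ is even.*

*Proof.* The upper bounds come from Lemma 3.4(2), and (4.2) shows that $[n]$ occurs. For $\alpha=(n-2,1,1)$ we have
$$\sum_df_\alpha(d)t^d=t^3\frac{(1-t^{n-1})(1-t^{n-2})}{(1-t)(1-t^2)},$$
so $f_\alpha(n+1)=f_\alpha(n)$ for even $n$. By (4.2), it suffices to show that $A_n$ has no non-zero $\mathfrak S_{n-2}$ invariant vector.

Such a vector is represented by a differential polynomial $P(u,v,w)$, of degree $n-2$ in $u$ and linear in $v$ and $w$. The form $P\,dz$ is independent of the coordinate. Choose a coordinate $x$ with $u=\partial_x$, and put $f=v/u$, $g=w/u$. Then
$$P\,dz=\sum_{i+j=n+1}c_{ij}\,(\partial_x^if)(\partial_x^jg)\,dx .$$

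Take $u=e_0$, $v=e_{-1}$, $w=e_1$. Then $x=\log z$, and the right side is $\sum(-1)^ic_{ij}\,dz/z$. The left side is holomorphic at $0$, so $\sum(-1)^ic_{ij}=0$.

It follows that $P=\partial P_0$, where $P_0$ is a linear combination of the invariants $(\partial^i_xf)(\partial^j_xg)$ with $i+j=n$. The denominator of $P_0$ is a power of $u$. Since $\partial$ raises the order of any pole along $u=0$, the expression $P_0$ must be a polynomial. So $P$ is zero in $A_n$. ∎

Let $\kappa_n$ span the trivial submodule of $B_n$. A direct computation shows that
$$(u'^2-2uu'')\,\xi''-2uu'\,\xi'''\tag{4.4}$$
is a cocycle. We will see that it is non-trivial, so its polarization can be taken for $\kappa_2$.

Lie polynomials can be substituted into classes of $\bigoplus B_n$. Every $c\in B_n$ satisfies
$$\sum_ic(u_1,\dots,[v,u_i],\dots,u_n)=0\quad\text{in }B_{n+1}.\tag{4.5}$$
Indeed, the left side is induced by the action map $V^{\otimes n}\to V\otimes V^{\otimes n}$. By Cartan's formula, $c\mapsto(v\mapsto\iota_vc)$ is a null-homotopy for this map on the relative complex.

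Let $B'_n\subset B_n$ be spanned by the classes $\kappa_2(F,F')$, where $F$ and $F'$ are multilinear Lie polynomials in complementary sets of variables. By (4.5), it is already spanned by the classes $\kappa_2(F(u_1,\dots,u_{n-1}),u_n)$.

**Lemma 4.6.** *For $n\ge3$ we have $B'_n\cong\bigoplus_{\alpha\in\Sigma_n}[\alpha]$.*

*Proof.* Evaluate a cocycle on $e_1$, and restrict its arguments to $\mathfrak{sl}_2=\langle e_{-1},e_0,e_1\rangle$. In a finite dimensional $\mathfrak{sl}_2$ module, the zero weight space modulo the image of $e_1$ is the space of invariants. We thus obtain maps
$$\operatorname{res}:B_n\to\big((\mathfrak{sl}_2^*)^{\otimes n}\big)^{\mathfrak{sl}_2}$$
that commute with substitutions. The cocycle (4.4) maps to the discriminant, a non-degenerate invariant form $\langle\ ,\ \rangle$. In particular it is non-trivial.

We first find $\operatorname{res}B'_n$; compare [Dr]. By the invariant theory of $SO_3$, the target is multiplicity free. Its constituents correspond to the highest weight vectors $g_1^ag_2^bg_3^c$, where
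$$g_1=\langle u,u\rangle,\qquad g_2=\langle[u,v],[u,v]\rangle,\qquad g_3=\langle[u,v],w\rangle .$$
Those with $b+c\ge1$ give exactly $\Sigma_n$.

Up to non-zero constants, the following identities hold in $\mathfrak{sl}_2$:
$$g_2u=[[u,v],[[u,v],u]],\qquad g_3u=[[u,v],[u,w]],\qquad g_1[u,v]=[u,[u,[u,v]]].$$
By repeated substitution, every $g_1^ag_2^bg_3^c\,[u,v]$ is a Lie polynomial. Pairing it with $[u,v]$ or with $w$ shows that every $\alpha\in\Sigma_n$ occurs in $\operatorname{res}B'_n$. The trivial module does not occur, because Lie polynomials of degree at least $2$ vanish when all their arguments agree.

It remains to show that $\operatorname{res}$ is injective on $B'_n$. That is, we must show $\kappa_2(F,u_n)=0$ whenever $F$ is an identity of $\mathfrak{sl}_2$. By (4.5), the polynomials $F$ with $\kappa_2(F,u_n)=0$ are closed under substitution and under bracketing with a new variable. By Razmyslov's theorem [R], all identities of $\mathfrak{sl}_2$ follow from those of degree $5$. So it is enough to treat $n=6$.

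As an $\mathfrak S_5$ module, $B'_6$ is a quotient of the multilinear part of the free Lie algebra,
$$[4,1]\oplus[3,2]\oplus[2,2,1]\oplus[3,1,1]\oplus[2,1,1,1].$$
The image $\operatorname{res}B'_6=[4,2]\oplus[2,2,2]$ accounts for the first three summands. By the branching rule, the kernel can contain only the $\mathfrak S_6$ module $[3,1,1,1]$. Lemma 3.4(2) excludes this module. ∎

*End of the proof of Theorem 4.1.* We show by induction that $B_n=B'_n+\mathbb C\kappa_n$. By Proposition 3.5, $B_n$ is spanned by $\kappa_n$ and by the classes obtained from $B_{n-1}$ by substituting one bracket. Those obtained from $B'_{n-1}$ lie in $B'_n$.

The remaining classes are the permutations of $\kappa_{n-1}(u_1,\dots,u_{n-2},[u_{n-1},u_n])$. For $n=2$ they vanish by (4.5). For $n\ge3$ they span a quotient of $[n-1,1]\oplus[n-2,1,1]$.

By (4.5), their symmetrizations over $\mathfrak S_{n-1}$ vanish, so $[n-1,1]$ is absent. For even $n$, Lemma 4.3 shows that $[n-2,1,1]$ is absent too. For odd $n$, this module occurs at most once in $B_n$, and by Lemma 4.6 it already lies in $B'_n$. This completes the induction.

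Lemma 4.6 now gives $B_n$, and (4.2) gives $A_n$. ∎

## 5. Applications.

Let $\mathfrak S_n$ act on $Q^{\otimes n}$ by permuting the factors.

**Theorem 5.1.** *The $\mathfrak S_n$ module $H^*(W_1;Q^{\otimes n})$ is given by Theorem 2.1 with the following local groups. For a block $J$ of size $b$, the module $\mathcal L^q(J)\otimes\operatorname{sgn}$ is $A_b$, $A_b\oplus B_b$, $B_b$ for $q=b-1,\,b,\,b+1$ respectively, and is zero otherwise.*

*In particular, for $n\ge2$, the group $H^q(W_1;Q^{\otimes n})$ vanishes if and only if $q<n-\lfloor n/5\rfloor$.*

*Proof.* The first assertion follows from (1.4) and Theorem 4.1. Since $A_b=0$ for $b\le4$, a block contributes in degrees $\ge b$ when $b\le4$, and in degrees $\ge b-1$ otherwise. This proves the vanishing.

Conversely, take $\lfloor n/5\rfloor$ blocks of size $5$, and let the other blocks be singletons. Since $A_5\neq0$, this summand is non-zero in degree $n-\lfloor n/5\rfloor$ and in the next degree. If there are at least two blocks, the factor $S_\pi$ supplies all higher degrees. In the remaining case $n=5$, the partition into singletons supplies all degrees $\ge5$. ∎

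For the alternating powers, put $M_j(x)=\frac1j\sum_{e\mid j}\operatorname{M\ddot ob}(j/e)\,x^e$, where $\operatorname{M\ddot ob}$ is the Möbius function, and
$$G(s,t)=\prod_{j\ge1}\left(1+\frac{s^jt^j}{(1-s^j)(1+t^j)}\right)^{M_j(1/t)}\in\mathbb Q[[s,t]].$$

**Theorem 5.2.**
$$\sum_{p\ge1,\,q}\dim H^q\big(W_1;{\textstyle\bigwedge^p}Q\big)\,s^p(-t)^{q-p}=(1-t^2)\,(G-1),$$
$$\sum_{p\ge0,\,q}\dim H^q\big(L_0;{\textstyle\bigwedge^p}Q^1\big)\,s^p(-t)^{q-p}=\frac{(1-t^2)\,G}{1+t-s}.$$

*Proof.* The trivial module occurs once in $B_b$ and does not occur in $A_b$. So the alternating part of the local group of a block of size $b$ has one class in each of the bidegrees $(p,q)=(b,b)$ and $(b,b+1)$.

Exchanging two blocks that carry the same class produces the sign $(-1)^p$ from the permutation and $(-1)^q$ from the Koszul rule. We therefore count the class as having parity $q-p$.

For a partition with $k$ blocks, $S_\pi\otimes\mathbb C[v]\cong\mathbb C[v]^{\otimes k}$ as $\mathfrak S_k$ modules, where $\deg v=2$. So we may attach a factor $\mathbb C[v]$ to each block and multiply the total by $1-t^2$. One block then has the signed series
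$$y(s,t)=\frac{s}{1-s}\cdot\frac{1-t}{1-t^2}=\frac{s}{(1-s)(1+t)} .$$

Let $P_k$ be the configuration space of $k$ labelled points in $\mathbb C$. In terms of the power sums $p_j$, Lehrer's formula [L] for the Frobenius characteristic of its cohomology is
$$\sum_{k\ge0}\sum_i(-t)^i\operatorname{ch}H^i(P_k)=\prod_{j\ge1}(1+t^jp_j)^{M_j(1/t)} .$$
Taking $\mathfrak S_k$ invariants amounts to substituting $p_j=y(s^j,t^j)$, which gives $G$. Removing the term $k=0$ proves the first formula.

For the second formula, consider the marked block, with $m$ further elements. The $e_0$ weights of $Q^\times/Q^1$ are $\le0$, where $Q^\times=T_2^\times$, and the weight $0$ occurs once. By (1.3), the local group is one copy of the sign module in each of the degrees $m$ and $m+1$. So the marked block contributes $(1-t)/(1-s)$.

If there are $k$ unmarked blocks, then $S_\pi\cong\mathbb C[v]^{\otimes k}$, and $H^*(P_{k+1})$ is restricted to $\mathfrak S_k$. This restriction applies $\partial/\partial p_1$ to Lehrer's product, which divides it by $1+tp_1$. The total is
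$$\frac{1-t}{1-s}\cdot\frac{G}{1+ty}=\frac{(1-t^2)\,G}{1+t-s}.\qquad∎$$

No negative power of $t$ appears in these series, which recovers Theorems 4.7 and 4.9 of [Ka3] on $\bigwedge^pQ$ and $\bigwedge^pQ^1$. The value $G(s,0)=\prod(1-s^j)^{-1}$ describes the diagonal $p=q$. The higher powers of $t$ give the whole range $q>p$.

**Theorem 5.3.** *Suppose $\nu_i\le2$ for all $i\in I$.*

1. *If no $\nu_i$ equals $1$, the Poincaré series of $H^*(W_1;T_I)$ is (2.4), where for $|J|=m+1$*
$$\ell_J(t)=t^m(1+t)\cdot\begin{cases}\dim A_{m+1}+t\dim B_{m+1}&\text{if }\nu_j=2\text{ for all }j\in J,\\ \operatorname{inv}\big(m,\ \sum_{j\in J}\nu_j-m\big)&\text{otherwise.}\end{cases}$$
2. *The general case reduces to (1) by the isomorphisms*
$$H^*(W_1;T_0\otimes T_I)\cong H^*(W_1;T_I)\oplus H^*(W_1;T_1\otimes T_I)\qquad(I\ne\emptyset),$$
*together with the Poincaré series $t+t^2$ of $H^*(W_1;T_1)$.*

*Proof.* The first case of (1) is Theorem 5.1. In the second case some $\nu_j\le0$, so $d\le m$ in (1.5). Each $\mu_j+1=2-\nu_j$ is either $0$ or at least $2$, so no sum of these numbers equals $1$. Hence Theorem 3.6 applies.

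For (2), the de Rham differential gives an exact sequence
$$0\to T_I\to T_0\otimes T_I\to T_1\otimes T_I\to0 .$$
Multiplying the function into one factor of $T_I$ splits it continuously and $W_1$ equivariantly. The series for $T_1$ is (1.5) with $m=0$ and $d=1$. ∎

*Remark 5.4.*

1. Theorem 5.1 gives $H^4(W_1;Q^{\otimes5})\cong[4,1]$, which has dimension $4$. This corrects the value $3$ reported in [Ka3, Remark 4.10(2)]. The corresponding module $A_5=[2,1,1,1]$ is generated by the product of $u_5$ with the Wronskian of $u_1,\dots,u_4$.
2. For arbitrary weights, Theorem 2.1 and (1.5) express the cohomology through the finite dimensional groups $h^q(\mu;d)$, whose Euler characteristic is (3.1). We have not computed them in general when some $\nu_i\ge3$. Any complete answer must count the invariant differential operators $T_{1-\nu_1}\otimes\cdots\otimes T_{1-\nu_m}\to T_{\nu_0}$, since these form $h^0(\mu;d)$. To our knowledge that problem is open; see [DMS, §3].
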